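\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\cc{{\mathbf G}_{\mathbf m}}
\def\IP{{\mathbf P}}
\def\z{\mathbf{Z}}
\def\cA{\mathcal{A}}
\def\cF{\mathcal{F}}
\def\cI{\mathcal{I}}
\def\cL{\mathcal{L}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\def\cU{\mathcal{U}}
\def\cV{\mathcal{V}}
\def\cW{\mathcal{W}}
\DeclareMathOperator{\Grass}{Grass}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}

\title{Continuous linear series in a single Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Limit linear series, Hilbert schemes, torus actions}
\subjclass[2020]{14H10, 14C05, 14D22}

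\begin{document}

\begin{abstract}
We give a short proof of the theorem of Esteves, Nigro and Rizzo that continuous linear series on a curve with two smooth components and one node have a projective fine moduli space, open and closed in an invariant Hilbert scheme. We place their scheme of generalized linear series inside one Grassmann bundle, where the central step becomes a telescoping sum. We also show that the moduli space is the locus of all connected curves in an ordinary Hilbert scheme.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be the union of two smooth curves $Y$ and $Z$ crossing at one point $P$. A \emph{continuous linear series} on $X$ is, roughly, a family of linear series which is parameterized by a chain of rational curves, runs through the twists of one invertible sheaf, and is compatible with the action of $\cc$ on the chain. Esteves, Nigro and Rizzo \cite{ENR} introduced these objects and proved that they have a projective fine moduli space $G^r_d(X)$. We give a short proof of their theorem.

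The subject comes from the limit linear series of Eisenbud and Harris \cite{EH}. Osserman \cite{Oss} gave a functorial version of these, with a projective moduli space, and Esteves and Osserman \cite{EO} showed that the \emph{exact} ones determine the limits of divisors. The exact series form only an open subset of that space. The same happens for the level-$\delta$ series of \cite{ENR0}, which account for smoothings with singular total space. The scheme $G^r_d(X)$ gathers the exact series of all levels.

The main theorem of \cite{ENR}, Thm.~4.3, realizes $G^r_d(X)$ as an open and closed subscheme of a Hilbert scheme of $\cc$-invariant curves in a certain scheme $H$. This scheme lies in the product of a Grassmann bundle with a fixed chain $T$, and the proof in \cite{ENR} studies the two projections separately. Its core, Thm.~4.2, says that the connected curves in that Hilbert scheme are chains. It is established in eight claims, which rebuild the curve from its fibers over $T$. A further case analysis, in Props.~3.2 and~4.1, shows that a continuous linear series embeds its chain in $H$.

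Our observation is that $T$ needs no separate treatment. A point of $T$ is a list of $d+1$ lines, and adding these lines to the linear series embeds $H$ in a single Grassmann bundle, of subspaces of dimension $e=r+d+2$. There each fixed point has a \emph{height} between $0$ and $e$, and the degree of an orbit closure is the height it gains. The curves in question have degree $e$ and pass through heights $0$ and $e$. A path of components joining these heights therefore uses up the whole degree, and must climb along an orbit at every step. This proves Theorem~\ref{rigid}(1), and replaces the eight claims. One statement, Proposition~\ref{chains}, gives both the transversality needed there and the embedding.

We also settle a point about nonreduced bases. In \cite{ENR} the invariance of a family is tested on fibers, and the proof of Prop.~4.1 there is carried out over a point. But a map to the invariant Hilbert scheme requires the total space to be invariant. Theorem~\ref{rigid}(2) shows that this is automatic. As a result our main theorem, Theorem~\ref{main}, is somewhat stronger than the original: $G^r_d(X)$ is open and closed in the \emph{ordinary} Hilbert scheme. In Section~\ref{levels} we recover the comparison with level-$\delta$ series, \cite{ENR}, Thm.~6.2.

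The definitions and the Hilbert scheme strategy are those of \cite{ENR}. So are the basis used in Proposition~\ref{orbit} and the idea of counting degrees and then comparing Hilbert polynomials; their Fifth Claim makes such a count in the Grassmannian factor alone. Chains of orbits are familiar from work of Thaddeus \cite{Tha} on complete collineations; see also \cite{MM,Tot}. Outside \cite{ENR}, the closest work is that of Occhetta, Romano, Sol\'a Conde and Wi\'sniewski \cite{ORSW}, \S~4. For actions with tangent weights $0,\pm1$ on smooth complex varieties, they show that limits of general orbit closures are nodal chains. The formula for the degree of an orbit (see \cite{OS}, Lem.~2.1) and the use of the weights $0,\pm1$ belong to that circle of ideas. What we add is the embedding that brings those ideas to bear on $H$, and the deformation argument. We assume no result from the works cited above, only standard facts on flat families and Hilbert schemes.

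\section{Continuous linear series}

\textbf{Fix} an algebraically closed field $k$, of any characteristic, and integers $d,r\geq 0$. Points are $k$-points. Since conditions on families are tested at points, schemes are taken to be locally of finite type over $k$. \textbf{Fix} a projective curve $X=Y\cup Z$ as in the introduction. We write $p$ for the projection $X\times B\to B$, for any $B$. On a direct sum of two terms, $(1,x)$ denotes the map multiplying the second term by $x$, and $\rho_1,\rho_2$ denote the projections.

\subsection{Chains and twisters}

A \emph{chain} is a curve $S$ obtained from copies $C_1,\dots,C_m$ of $\IP^1$ by gluing $\infty\in C_j$ to $0\in C_{j+1}$ to form a node $Q_j$, for $0<j<m$. It is marked at $Q_0:=0\in C_1$ and $Q_m:=\infty\in C_m$. The group $\cc$ acts on $S$ by multiplication on each $C_j$, with fixed points $Q_0,\dots,Q_m$. This action depends only on $(S,Q_0,Q_m)$.

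\textbf{Fix} a chain $T$ with components $T_0,\dots,T_d$ and fixed points $N_0,\dots,N_{d+1}$, and put $N_\infty:=N_{d+1}$. Let $\lambda_i\colon T\to\IP^1$ be the map which is the identity on $T_i$ and contracts the other components.

\textbf{Fix} local parameters of $Y$ and $Z$ at $P$, so that local sections of $\cO_Y(-iP)$ and $\cO_Z(iP)$ have values at $P$. For $t\in T_i$ put
\[
\cF_t:=\big\{(y,z)\in\cO_Y(-iP)\oplus\cO_Z(iP)\ \big|\ z(P)=\lambda_i(t)\,y(P)\big\},
\]
where the equation reads $y(P)=0$ if $\lambda_i(t)=\infty$. Every component through $N_i$ gives
\begin{equation}\label{FN}
\cF_{N_i}=\cO_Y(-iP)\oplus\cO_Z((i-1)P).
\end{equation}
So $t\mapsto\cF_t$ is a morphism from $T$ to the Quot scheme of $\cO_Y\oplus\cO_Z(dP)$. The corresponding subsheaf $\cF$ on $X\times T$ is the \emph{family of twisters}. It satisfies $\cF_{x*t}=(1,x)\cF_t$.

\subsection{The functor}

The following are Defs.~2.1--2.6 of \cite{ENR}.

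\begin{defn}
A \emph{family of chain maps} over $B$ consists of a flat projective map $\pi\colon\cS\to B$ and a map $\gamma\colon\cS\to T$ such that the subschemes $\gamma^{-1}(N_0)$ and $\gamma^{-1}(N_\infty)$ are sections of $\pi$ making each fiber $\cS_b$ a chain, and $\gamma_*[\cS_b]=[T]$ for each $b$. If $B$ is a point, we call $\gamma$ a \emph{chain map}.
\end{defn}

\begin{defn}\label{cls}
A \emph{family of continuous linear series} of degree $d$ and rank $r$ over $B$ consists of a family of chain maps $(\pi,\gamma)$, an invertible sheaf $\cL$ on $X\times B$ of relative degrees $d$ on $Y$ and $0$ on $Z$, and a locally free subsheaf
\[
\cV\subseteq p_*\big((1\times\pi)^*\cL\otimes(1\times\gamma)^*\cF\big)
\]
of rank $r+1$ on $\cS$ such that $\cV_s\to\Gamma(X,\cL_{\pi(s)}\otimes\cF_{\gamma(s)})$ is injective for each point $s$. For each $b$, viewing the $\cV_s$ for $s\in\cS_b$ inside $\Gamma(\cL_b|_Y)\oplus\Gamma(\cL_b|_Z(dP))$, we require that
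\begin{enumerate}
\item $\gamma(x*s)=x*\gamma(s)$ and $\cV_{x*s}=(1,x)\cV_s$ for all $x\in k^*$ and $s\in\cS_b$;
\item $s\mapsto(\gamma(s),\cV_s)$ is constant on no component of $\cS_b$.
\end{enumerate}
Two families are \emph{equivalent} if they become isomorphic after tensoring $(\cL,\cV)$ with an invertible sheaf from $B$. The functor $\mathfrak G^r_d(X)$ sends $B$ to the set of equivalence classes.
\end{defn}

\begin{rem}
Our action on a chain flows from $Q_0$ to $Q_m$ on every component. The wording of \cite{ENR}, Def.~2.4, leaves the direction open on components contracted by $\gamma$, but the proof of Prop.~4.1 there uses this one. The convention is needed. Without it a contracted component could be traversed back and forth any number of times, and $\deg\cV$ would be unbounded.
\end{rem}

\section{Parametrization in one Grassmannian}

\subsection{Generalized linear series}

Let $J$ be the component of the Picard scheme of $X$ of bidegree $(d,0)$, with a Poincar\'e sheaf $\cP$ and an ample sheaf $\cA$. Choose an effective divisor $D$ on $X-P$ of so large a degree on each component that
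\[
\cW_1:=p_*\big(\cP(D)\otimes\cO_Y\big)\quad\text{and}\quad
\cW_2:=p_*\big(\cP(D)\otimes\cO_Z(dP)\big)
\]
are vector bundles on $J$ whose formation commutes with base change. (We omit evident pullbacks.) On $X\times J\times T$, the quotient of $\cP(D)\otimes(\cO_Y\oplus\cO_Z(dP))$ by $\cP\otimes\cF$ is flat with finite support over $J\times T$, so its direct image is a vector bundle $\mathcal Q$. Let
\[
H=H^r_d(X)\subseteq\Grass_J(r+1,\cW_1\oplus\cW_2)\times T
\]
be the zero scheme of the map from the tautological subbundle $\cV$ to $\mathcal Q$.

A map $B\to H$ is then a map $B\to J\times T$ together with a locally free subsheaf of rank $r+1$ of $p_*((\cP\otimes\cF)_B)$ whose fibers inject into the spaces of sections on $X$. Thus $H$ is the projective scheme of \cite{ENR}, \S~3.1. Its points are triples $(L,t,V)$ with $V\subseteq\Gamma(X,L\otimes\cF_t)$, and $\cc$ acts by
\[
x*(L,t,V):=(L,\,x*t,\,(1,x)V).
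\]
We denote by $\gamma$ the map $H\to T$ and its restrictions.

Let $\Hilb^\phi_H$ be the Hilbert scheme of the subschemes $S\subseteq H$ with
\[
\chi\Big(S,\ (\det\cV)^{-u}\otimes\cA^{v}\otimes\bigotimes_{i=0}^d\lambda_i^*\cO(s_i)\Big)
=\phi:=(r+1)u+\sum_{i=0}^d s_i+1.
\]
It is projective. (In \cite{ENR} the sheaf $(\det\cV)^{-1}$ is twisted by $\cA$. This changes nothing, as $v$ does not occur in $\phi$.) The \emph{invariant Hilbert scheme} $\Hilb^{\phi,\cc}_H$ is its closed subscheme of fixed points.

\subsection{Absorbing the chain}

\textbf{Fix} the notation
\[
e:=r+d+2,\qquad \cU_\ell:=\cW_\ell\oplus\cO_J^{d+1}\quad(\ell=1,2),\qquad
G:=\Grass_J(e,\cU_1\oplus\cU_2),
\]
and let $\cc$ act on $G$ through $(1,x)$. Identify $x\in\IP^1$ with the line of slope $x$ in $k\oplus k$. Taking direct sums embeds a product of Grassmannians in a Grassmannian, so
\[
(L,t,V)\longmapsto V\oplus\lambda_0(t)\oplus\dots\oplus\lambda_d(t)
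\]
is an equivariant closed embedding $H\subseteq G$.

Let $\cO_G(1)$ be the Pl\"ucker sheaf, twisted by a power $\cA^c$ that makes it ample. Degrees of curves will refer to it. We have
\begin{equation}\label{O1}
\cO_G(1)|_H=(\det\cV)^{-1}\otimes\cA^c\otimes\bigotimes_{i=0}^d\lambda_i^*\cO(1).
\end{equation}

Write $U_\ell$ and $W_\ell$ for the fibers of $\cU_\ell$ and $\cW_\ell$ at the point of $J$ under discussion. A point $\Lambda\in G$ is fixed if and only if $\Lambda=(\Lambda\cap U_1)\oplus(\Lambda\cap U_2)$. In this case its \emph{height} is
\[
h(\Lambda):=\dim(\Lambda\cap U_2).
\]
The dimensions of the two summands are upper semicontinuous and add up to $e$. Hence $h$ is locally constant on the fixed locus.

\begin{prop}\label{ends}
The action is trivial on the scheme-theoretic fibers $H_0$ and $H_\infty$ of $H$ over $N_0$ and $N_\infty$. The height is $0$ on $H_0$ and $e$ on $H_\infty$.
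\end{prop}

\begin{proof}
The sheaf $\cP\otimes\cO_Z(-P)$ has relative degree $-1$, so its direct image is zero after any base change. By \eqref{FN}, we get $\cV\subseteq\cW_1$ on $H_0$. Also $\lambda_i(N_0)=k\oplus0$ for all $i$. So $H_0\subseteq\Grass_J(e,\cU_1)$. Using $\cP\otimes\cO_Y(-(d+1)P)$ in the same way, we get $H_\infty\subseteq\Grass_J(e,\cU_2)$.
\end{proof}

\subsection{Chains of orbits}

\begin{prop}\label{orbit}
If $\Lambda\in G$ is not fixed, then $x\mapsto x*\Lambda$ extends to a closed embedding $o\colon\IP^1\to G$ of degree $h(o(\infty))-h(o(0))>0$, where
\begin{equation}\label{limits}
o(0)=\rho_1\Lambda\oplus(\Lambda\cap U_2)\quad\text{and}\quad
o(\infty)=(\Lambda\cap U_1)\oplus\rho_2\Lambda.
\end{equation}
\end{prop}

\begin{proof}
Put $K_\ell:=\Lambda\cap U_\ell$. Let $a_1+b_1,\dots,a_n+b_n$ be a basis of a complement of $K_1\oplus K_2$ in $\Lambda$, with $a_i\in U_1$ and $b_i\in U_2$; here $n>0$. As $\rho_1|_\Lambda$ has kernel $K_2$, the $a_i$ are independent modulo $K_1$. Likewise, the $b_i$ are independent modulo $K_2$. The extension is
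\begin{equation}\label{formula}
o(x_1/x_0)=K_1\oplus K_2\oplus\bigoplus_{i=1}^n\langle x_0a_i+x_1b_i\rangle.
\end{equation}
This is the diagonal $\IP^1\to(\IP^1)^n$ followed by a direct sum embedding, so it is a closed embedding of degree $n$. Setting $x_1=0$ and $x_0=0$ gives \eqref{limits}, and shows that the height grows by $n$.
\end{proof}

A function $g$ on an invariant open set has \emph{weight} $w$ if $g(x*q)=x^wg(q)$ as an identity of morphisms.

\begin{prop}\label{chains}
Let $S$ be a chain and $f\colon S\to G$ an equivariant map contracting no component. Then:
\begin{enumerate}
\item $h(f(Q_0))<\dots<h(f(Q_m))$, and $f$ is a closed embedding of degree $h(f(Q_m))-h(f(Q_0))$;
\item on an invariant neighborhood of each $f(Q_j)$, the ideal of $f(S)$ is generated by functions of weights $0,\pm1$.
\end{enumerate}
\end{prop}

\begin{proof}
Each $f|_{C_j}$ is a map $o$ as in Proposition~\ref{orbit}, which gives the inequalities and the degree. In particular the $f(Q_j)$ are distinct. Hence so are the orbits joining them, and $f$ is injective.

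Write $f(Q_j)=K_1\oplus K_2$ with $K_\ell\subseteq U_\ell$, and choose complements $K'_\ell\subseteq U_\ell$. Trivialize $\cU_1$ and $\cU_2$ on an affine neighborhood $J'$ of the image of $f(Q_j)$ in $J$. The standard chart
\[
J'\times\Hom(K_1\oplus K_2,\,K'_1\oplus K'_2)\subseteq G
\]
is invariant, and the action on its second factor is linear with weights $0,\pm1$. An orbit tending to $f(Q_j)$ as $x\to0$ is therefore a punctured line in the eigenspace of weight $1$. One tending to $f(Q_j)$ as $x\to\infty$ is a punctured line in the eigenspace of weight $-1$.

So, in suitable homogeneous linear coordinates, the branches of $f(S)$ at $f(Q_j)$ are distinct coordinate axes in a fiber over $J'$. Thus $f$ is injective on tangent spaces at the nodes as well, which proves (1). For (2), remove from the chart the components of $f(S)$ not containing $f(Q_j)$. The ideal is then generated by functions on $J'$, the coordinates vanishing on the axes and, at a node, the product of the two remaining coordinates, which has weight $0$.
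\end{proof}

\section{Representability}

\subsection{Orbit chains}

An \emph{orbit chain} is an equivariantly embedded chain $S\subseteq H$ such that $\gamma\colon S\to T$ is a chain map. Then one component of $S$ maps isomorphically onto each $T_i$, and the others are contracted to nodes of $T$.

\begin{prop}\label{dictionary}
Every orbit chain has Hilbert polynomial $\phi$. The set $\mathfrak G^r_d(X)(B)$ is, naturally in $B$, the set of $B$-flat closed subschemes of $H\times B$ whose fibers are orbit chains.
\end{prop}

\begin{proof}
On an orbit chain, $\cO_G(1)$ has degree $e$ by Propositions~\ref{ends} and~\ref{chains}, and each $\lambda_i^*\cO(1)$ has degree $1$. The chain lies in a fiber over $J$, since orbits do, so $\cA$ has degree $0$. By \eqref{O1}, the degree of $(\det\cV)^{-1}$ is $r+1$. Riemann--Roch in genus $0$ now gives $\phi$.

Take a family as in Definition~\ref{cls}, and let $\beta\colon B\to J$ classify $\cL$. Passing to an equivalent family, we may identify $\cL$ with $(1\times\beta)^*\cP$. The identification is unique up to a unit on $B$, and units preserve $\cV$. So $(\beta\pi,\gamma,\cV)$ defines a map $f\colon\cS\to H$, and two families are equivalent exactly when their maps $(f,\pi)\colon\cS\to H\times B$ are isomorphic. Conditions (1) and (2) of the definition say that each $f|_{\cS_b}$ is equivariant and contracts no component. By Proposition~\ref{chains}, the proper map $(f,\pi)$ is a closed embedding on each fiber over $B$, hence a closed embedding.

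Conversely, let $\cS\subseteq H\times B$ be a flat family of orbit chains, with projection $\pi$ to $B$. Over the smooth locus of $T$, the map $\cS\to T\times B$ of flat $B$-schemes is an isomorphism on each fiber, hence an isomorphism. So $\gamma^{-1}(N_0)$ and $\gamma^{-1}(N_\infty)$ are sections, and $(\pi,\gamma)$ is a family of chain maps. The fibers of $\pi$ are reduced and connected, so $\pi_*\cO_\cS=\cO_B$. As $\cS\to J$ contracts them, it factors through a map $\beta\colon B\to J$. Then $(1\times\beta)^*\cP$ and $\cV|_\cS$ form a family of continuous linear series that gives back $\cS$. Both constructions commute with base change.
\end{proof}

\subsection{Main theorem}

\begin{thm}\label{rigid}
\leavevmode
\begin{enumerate}
\item Every connected $S\in\Hilb^{\phi,\cc}_H$ is an orbit chain.
\item At an orbit chain, $\cc$ acts trivially on the tangent space of $\Hilb^\phi_H$.
\end{enumerate}
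\end{thm}

We prove this in Section~\ref{rigidity}. To deduce the main theorem we use, as \cite{ENR} does, the principle of connectedness: in a flat projective family over an irreducible curve, if the fibers over a nonempty open set are connected, then all fibers are; see \cite{Har}, Ex.~III.11.4.

\begin{thm}\label{main}
The functor $\mathfrak G^r_d(X)$ is represented by an open and closed subscheme $G^r_d(X)$ of $\Hilb^{\phi,\cc}_H$, which is therefore projective. Moreover, $G^r_d(X)$ is an open and closed subscheme of $\Hilb^\phi_H$, and its points are all the connected subschemes of $H$ with Hilbert polynomial $\phi$.
\end{thm}

\begin{proof}
Let $\Sigma\subseteq\Hilb^{\phi,\cc}_H$ be the locus of orbit chains. By Theorem~\ref{rigid}(1) it is the locus where $h^0(\cO_S)=1$, so it is open by semicontinuity. It is also the locus where $S$ is connected, so it is closed by the principle of connectedness. Regard it as an open subscheme of $\Hilb^{\phi,\cc}_H$.

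Let $(R,\mathfrak m)$ be the local ring of $\Hilb^\phi_H$ at a point of $\Sigma$. The action grades each $R/\mathfrak m^n$. By Theorem~\ref{rigid}(2), only the weight $0$ occurs in $\mathfrak m/\mathfrak m^2$, hence in every $\mathfrak m^i/\mathfrak m^{i+1}$, hence in $R/\mathfrak m^n$. So the ideal of $\Hilb^{\phi,\cc}_H$ in $R$ lies in $\bigcap_n\mathfrak m^n=0$. Thus the closed subscheme $\Sigma$ of $\Hilb^\phi_H$ is also an open subscheme.

It follows that a map $B\to\Hilb^\phi_H$ factors through $\Sigma$ if and only if it sends each point into $\Sigma$. By Proposition~\ref{dictionary}, $\Sigma$ represents $\mathfrak G^r_d(X)$.

Finally, let $S\in\Hilb^\phi_H$ be connected. Then $\lim_{x\to0}x*S$ is invariant and connected, so it lies in $\Sigma$. As $\Sigma$ is open and closed in $\Hilb^\phi_H$, it contains $S$ too.
\end{proof}

\section{Rigidity}\label{rigidity}

\begin{proof}[Proof of Theorem~\ref{rigid}(1)]
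By \eqref{O1} we have $\chi(\cO_S(n))=en+1$. As $S$ is connected, all its irreducible components are curves; give them the reduced structure. Each is invariant, so it is either pointwise fixed, and then of constant height, or an orbit closure. By Proposition~\ref{orbit}, any two fixed points $Q,Q'$ on a component $C$ satisfy
\begin{equation}\label{step}
h(Q')-h(Q)\leq\deg C,
\end{equation}
with equality only if $C$ is the closure of an orbit running from $Q$ at $x=0$ to $Q'$ at $x=\infty$.

The coefficients of the $s_i$ in $\phi$ say that $\gamma_*[S]=[T]$. In particular, $S$ meets $H_0$ and $H_\infty$. Since $S$ is connected, there are distinct components $C_1,\dots,C_m$ and points
\[
Q_0\in C_1\cap H_0,\qquad Q_j\in C_j\cap C_{j+1}\quad(0<j<m),\qquad Q_m\in C_m\cap H_\infty.
\]
These points are fixed, by Proposition~\ref{ends} and because $C_j\cap C_{j+1}$ is finite and invariant. Therefore
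\[
e=\sum_{j=1}^m\big(h(Q_j)-h(Q_{j-1})\big)\leq\sum_{j=1}^m\deg C_j\leq\deg S=e.
\]
So \eqref{step} is an equality at each step, and $C_j$ is the closure of an orbit running from $Q_{j-1}$ to $Q_j$. By Proposition~\ref{chains}, the reduced curve $S':=\bigcup C_j$ is an equivariantly embedded chain of degree $e$. Then $S'\subseteq S$ and both have Hilbert polynomial $en+1$, so $S'=S$.

The only fixed point of $S$ of height $0$ is $Q_0$, so it is the only point over $N_0$. Hence $C_1$ is not contracted by $\gamma$. As $\gamma_*[S]=[T]$, it maps isomorphically onto $T_0$, and $\gamma^{-1}(N_0)=Q_0$ as schemes. Likewise $\gamma^{-1}(N_\infty)=Q_m$. So $\gamma\colon S\to T$ is a chain map.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid}(2)]
Let $\cI\subseteq\cO_H$ be the ideal of an orbit chain $S=C_1\cup\dots\cup C_m$. The tangent space is $\Hom(\cI,\cO_S)$. It is spanned by homogeneous elements $\theta$, each of which shifts the weights of functions by some integer $w$. We must show that $\theta=0$ if $w\neq0$.

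Suppose $w<0$. We show by induction on $j$ that $\theta$ vanishes on $C_j$; this suffices, as $S$ is reduced. By Proposition~\ref{chains}(2), $\cI$ is generated by functions $g$ of weight at most $1$ on an invariant neighborhood of $Q_{j-1}$. This neighborhood contains the affine line $C_j-Q_j$, whose coordinate has weight $1$. On this line $\theta(g)$ is a polynomial of weight at most $0$. So it is constant, and it is zero unless $g$ has weight $1$. It remains to see that in that case $\theta(g)$ vanishes at $Q_{j-1}$.

For $j>1$ this holds by induction, since $Q_{j-1}\in C_{j-1}$. Let $j=1$. Having nonzero weight, $g$ vanishes on the scheme $H_0=\{\lambda_0=0\}$, by Proposition~\ref{ends}. So $g=\lambda_0g'$ near $Q_0$. As $\lambda_0$ is a local parameter of $S$ at $Q_0$, we have $g'\in\cI$. Hence $\theta(g)=\lambda_0\theta(g')$ vanishes at $Q_0$.

For $w>0$, argue in the same way from the other end, with $H_\infty$ and $1/\lambda_d$ in place of $H_0$ and $\lambda_0$.
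\end{proof}

\section{Level-$\delta$ series}\label{levels}

Theorem~\ref{main} is now proved. We close by translating the proof of \cite{ENR}, Thm.~6.2, into the language of orbit chains.

Let $\delta=(\delta_1,\dots,\delta_d)$ be positive integers. Divide each interval $[i-1,i]$ into $\delta_i$ equal parts, and let $\Delta\subseteq[0,d]$ consist of the integers and the division points. For $i\in\Delta$, put $t_i:=1\in T_i$ if $i\in\z$, and $t_i:=N_{\lceil i\rceil}$ otherwise. An \emph{exact level-$\delta$ limit linear series} is a collection of points $R_i=(L,t_i,V^{(i)})$ of $H$, for $i\in\Delta$, such that
\begin{equation}\label{exact}
V^{(i)}\cap W_1=\rho_1V^{(j)}\quad\text{and}\quad\rho_2V^{(i)}=V^{(j)}\cap W_2
\end{equation}
for consecutive $i<j$ in $\Delta$.

Its \emph{numerical data} $N$ record the dimensions of the $V^{(i)}\cap W_\ell$. The series and $N$ are \emph{minimal} if, for each $i\notin\z$, these two dimensions add up to less than $r+1$. Two series are \emph{equivalent} if they differ by moving each $R_i$ with $i\notin\z$ in its orbit. The scheme $G^r_{d,\delta}(X;N)$ parameterizes the families in which the maps $\cV^{(i)}\to\cW_\ell$ have locally free cokernels, of the ranks given by $N$, and \eqref{exact} holds as an equality of subbundles.

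\begin{thm}
For each $\delta$ and each minimal $N$ as above, there is a morphism $G^r_{d,\delta}(X;N)\to G^r_d(X)$ sending a series to the union of the closures of the orbits of the $R_i$. Its nonempty fibers are the equivalence classes. The images of these morphisms partition $G^r_d(X)$.
\end{thm}

\begin{proof}
Minimality says that no $R_i$ is fixed. By \eqref{limits}, condition \eqref{exact} says that the orbit of $R_i$ ends where that of $R_j$ begins. So the union is an orbit chain, by Proposition~\ref{chains}.

Conversely, an orbit chain has one component over each $T_i$ and some number $\delta_i-1$ of components over each node $N_i$. The minimal exact series that yield it are obtained by taking the point over $t_i$ on each of the former, and any nonfixed point on each of the latter. They form one equivalence class, with $\delta$ and $N$ determined by the chain.

It remains to make the construction for a family over a scheme $B$. For each $R_i\colon B\to H$, the spaces $K_1,K_2$ in the proof of Proposition~\ref{orbit} form subbundles. So \eqref{formula} makes sense locally on $B$, and extends the orbit map $\cc\times B\to H$ to $\IP^1\times B$. The local extensions agree and land in $H$, because $\cc\times B$ is schematically dense. By \eqref{exact} they glue to a map $S\times B\to H$, where $S$ is the chain with components indexed by $\Delta$. This map embeds each fiber as an orbit chain, so it defines a $B$-point of $G^r_d(X)$, naturally in $B$.
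\end{proof}

\begin{thebibliography}{99}

\bibitem{EH} D.~Eisenbud and J.~Harris, \emph{Limit linear series: basic theory}, Invent. Math. \textbf{85} (1986), 337--371.

\bibitem{ENR0} E.~Esteves, A.~Nigro and P.~Rizzo, \emph{Level-$\delta$ limit linear series}, arXiv:1606.04281.

\bibitem{ENR} E.~Esteves, A.~Nigro and P.~Rizzo, \emph{Continuous linear series}, arXiv:2510.11623.

\bibitem{EO} E.~Esteves and B.~Osserman, \emph{Abel maps and limit linear series}, Rend. Circ. Mat. Palermo \textbf{62} (2013), 79--95.

\bibitem{Har} R.~Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Mathematics 52, Springer, 1977.

\bibitem{MM} A.~Musta\c t\u a and A.~Musta\c t\u a, \emph{Gromov--Witten invariants for varieties with $\mathbb C^*$ action}, arXiv:1505.01471.

\bibitem{ORSW} G.~Occhetta, E.~A.~Romano, L.~E.~Sol\'a Conde and J.~A.~Wi\'sniewski, \emph{Chow quotients of $\mathbb C^*$-actions}, arXiv:2310.18623.

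\bibitem{OS} G.~Occhetta and L.~E.~Sol\'a Conde, \emph{Chow quotients of $\mathbb C^*$-actions on convex varieties}, \'Epijournal G\'eom. Alg\'ebrique \textbf{10} (2026), Art.~16; arXiv:2503.19663.

\bibitem{Oss} B.~Osserman, \emph{A limit linear series moduli scheme}, Ann. Inst. Fourier \textbf{56} (2006), 1165--1205.

\bibitem{Tha} M.~Thaddeus, \emph{Complete collineations revisited}, Math. Ann. \textbf{315} (1999), 469--495.

\bibitem{Tot} B.~Totaro, \emph{Torus actions, Morse homology, and the Hilbert scheme of points on affine space}, arXiv:2009.07381.

\end{thebibliography}

\end{document}
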